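# A short proof of Paszkiewicz's characterization of coefficients of a.e. converging orthogonal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paszkiewicz proved that $\sum a_n\Phi_n$ converges a.e. for all orthonormal systems exactly when $Vh_B<\infty$, where $h_B$ is the information function of the set $B$ of tails of $\sum|a_n|^2$. He also proved that otherwise some such series diverges a.e. We give a short, self-contained proof of both statements. The extremal systems come from a single explicit operator, and $Vh_B$ is estimated by duality.

*Mathematics Subject Classification: Primary 40A30, 42C15. Secondary 60G07.*

## 1. Introduction

This paper gives a new proof of the description, due to Paszkiewicz, of the sequences $(a_n)$ with the property

$$\sum a_n\Phi_n\ \text{ converges a.e. for every orthonormal (O.N.) system }(\Phi_n)\text{ in every }L_2\text{-space.}\tag{$*$}$$

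By the Rademacher–Menshov theorem, $\sum|a_n|^2\log^2n<\infty$ suffices for $(*)$, but this condition is not necessary. A necessary and sufficient one was found in [4]; see also [5], [6]. To state it, normalize $\sum|a_n|^2=1$ and put

$$B=\Big\{\sum_{m\ge n}|a_m|^2;\ n\ge1\Big\}.$$

The *information function* $h_B$ on $(0,1]$ equals $-\log_3(\beta-\alpha)$ on $(\alpha,\beta]$ whenever $\alpha<\beta$ are neighbouring points of $B$. We write $\|\cdot\|$ for the $L_2$-norm, allowing the value $\infty$, and $|A|$ for Lebesgue measure.

**1.1. Notation.** Let $\mathcal D_k$, $k\geq 0$, consist of the intervals $(n3^{-k},(n+1)3^{-k}]$, $0\le n<3^k$, and let $\mathcal D=\bigcup_k\mathcal D_k$. Let $\mathcal F_j$, $j\ge0$, be the $\sigma$-field on $(0,1]$ with atoms $\mathcal D_{2^j}$. For $h\ge0$ put

$$\|h\|_j=\big(\mathbb E(h^2|\mathcal F_j)\big)^{1/2},\qquad V_jh=h\wedge2^j+\|(h-2^j)^+\|_j,\qquad Vh=\lim_{i\to\infty}\|V_0\dots V_ih\|.$$

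Our argument does not presuppose that the limit exists. It shows that the sequence $\|V_0\dots V_ih_B\|$ is either bounded or tends to infinity, and $Vh_B<\infty$, $Vh_B=\infty$ refer to these two cases.

**1.2. Theorem** (Paszkiewicz [4]). *Let $\sum|a_n|^2=1$.*

A. *Property $(*)$ holds if and only if $Vh_B<\infty$.*

B. *Some O.N. system in $L_2[0,1]$ makes $\sum a_n\Phi_n$ diverge a.e. if and only if $Vh_B=\infty$.*

Until 5.3, where zero and complex coefficients are dealt with, we assume that $a_n>0$ for all $n$.

**1.3. Notation.** Put $t_n=\sum_{m\ge n}a_m^2$ and $\Delta_n=(t_{n+1},t_n]$. Thus $B=\{t_1,t_2,\dots\}$, and $h_B=-\log_3|\Delta_n|$ on $\Delta_n$. For a system $\Phi=(\Phi_n)$ let

$$M_{p,q}(\Phi)=\max_{p\le n\le q}\Big|\sum_{m=p}^na_m\Phi_m\Big|.$$

Let $\mathcal M$ be the set of finitely supported probability measures on $B$, and put

$$s_k(\mu)=\sum_{I\in\mathcal D_k}\sqrt{|I|\,\mu(I)}\quad(\mu\in\mathcal M),\qquad W=\sup_{\mu\in\mathcal M}\sum_{k\ge0}s_k(\mu).$$

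Clearly $s_0(\mu)=1$. By the Schwarz inequality, $s_{k+1}(\mu)\le s_k(\mu)$ and $s_k(\mu)^2\le3^{-k}\,\sharp\operatorname{supp}\mu$. Hence

$$\sum_{k\ge1}s_k(\mu)\le\sum_{j\ge0}2^js_{2^j}(\mu)\le2\sum_{k\ge1}s_k(\mu)<\infty.\tag1$$

Everything is compared with $W$. Section 2 constructs systems whose maximal functions are at least of the order of $W$. Section 3 shows that $W$ and $Vh_B$ are finite together. Divergence is proved in Section 4 and convergence in Section 5.

Let us relate this to earlier work. Paszkiewicz [6] showed that $(*)$ is also equivalent to the existence of a majorizing measure. The simplest proof of that criterion known to me is due to Bednorz [1], [2] and is presented in Talagrand's book [7]. From that approach I take the sums defining $W$ (used there in base 4 or 2), their role in chaining, and the idea of absorbing the intervals on which $\mu$ is unevenly spread. The cyclic rule modulo 3 in Section 2 comes from [4, Lemma 2.1], which treats the uniform measure. The completion of a system in 2.3 is Schur's device. The change of density in 4.1 and the block arguments in 4.2 and 5.2 are classical; compare Tandori [8] and the books [3], [7].

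The simplification comes from two steps.

* In [4] and [2] the extremal process is assembled by induction over scales. Here it is given by one formula, valid for every measure, and a single application of Bessel's inequality verifies it.
* In [4] the set $B$ is replaced by an auxiliary triadic set, and a series of lemmas tracks the effect on $V$. The criterion of [2] does not involve $V$, so it would need a further comparison to yield 1.2. Here $V$ is compared with $W$ directly, for the original function $h_B$.

No result of the cited works is used below. Neither majorizing measures nor the Rademacher–Menshov inequality are needed.

## 2. Fundamental lemma for an arbitrary measure

All functions in this section are real. For $I\in\mathcal D$ let $I_0,I_1,I_2$ be its thirds from left to right, with indices read modulo 3. Let $f_I$ be the Lebesgue mean of $f$ over $I$.

**2.1. Fundamental Lemma.** *For every $\mu\in\mathcal M$ there is a linear operator $U:L_2(0,1]\to L_2(\mu)$ of norm at most $1$ such that*

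$$\int\big(U1_{(t,1]}\big)(t)\,d\mu(t)\ \ge\ \frac1{10}\sum_{k\ge0}s_k(\mu)-1.\tag2$$

*Proof.* Put $\gamma_I=\min_r\mu(I_r)$. Since $\mu$ has finite support, $\gamma_I>0$ for only finitely many $I\in\mathcal D$. Using these $I$ only, define

$$U=\frac13\sum_IU_I,\qquad U_If=\sqrt{|I|\gamma_I}\ \sum_{r=0}^2\big(f_{I_{r+1}}-f_{I_{r-1}}\big)\frac{1_{I_r}}{\mu(I_r)}.$$

The function $U_If$ vanishes off $I$, is constant on each $I_r$, and has $\mu$-integral zero. So the functions $U_If$ are mutually orthogonal in $L_2(\mu)$. For the same reason the functions $d_If=\sum_r(f_{I_r}-f_I)1_{I_r}$ are mutually orthogonal in $L_2(0,1]$, and $\sum_I\|d_If\|^2\le\|f\|^2$ by Bessel's inequality. As $\gamma_I\le\mu(I_r)$,

$$\|U_If\|_{L_2(\mu)}^2\le|I|\sum_r\big(f_{I_{r+1}}-f_{I_{r-1}}\big)^2=3|I|\sum_r\big(f_{I_r}-f_I\big)^2=9\|d_If\|^2.$$

Thus $U$ has norm at most 1.

Now let $f=1_{(t,1]}$ with $t\in I_r$. Its mean is $0$ on the thirds to the left of $I_r$ and $1$ on those to the right. So $f_{I_{r+1}}-f_{I_{r-1}}$ equals $1-1$, $1-0$, $0-0$ for $r=0,1,2$ respectively. Therefore

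$$\big(U_I1_{(t,1]}\big)(t)=\sqrt{|I|\gamma_I}\ \frac{1_{I_1}(t)}{\mu(I_1)},$$

and the integral in (2) equals $A/3$, where $A=\sum_{I\in\mathcal D}\sqrt{|I|\gamma_I}$.

To estimate $A$, apply the Schwarz inequality to the two heavier thirds of $I$:

$$\sum_r\sqrt{\mu(I_r)}\le\sqrt{2\mu(I)}+\sqrt{\gamma_I}.$$

Multiply by $\sqrt{|I|}=\sqrt{3|I_r|}$ and sum over $I\in\mathcal D$. For the finite number $\Sigma=\sum_{k\ge0}s_k(\mu)$ this gives $\sqrt3\,(\Sigma-1)\le\sqrt2\,\Sigma+A$. Since $\sqrt3-\sqrt2>3/10$, inequality (2) follows. $\square$

**2.2. Remark.** If $\mu$ gives equal mass to all intervals of $\mathcal D_k$, the top $k$ levels of $U$ map the indicators of these intervals to the functions of [4, Lemma 2.1], up to a constant factor and restricted to the unit interval. The weights $\sqrt{|I|\gamma_I}/\mu(I_r)$ make this construction work for every $\mu$.

**2.3. Corollary.** *Let $\mu\in\mathcal M$ be supported in $\{t_1,\dots,t_{N+1}\}$, $N\ge1$. There is a real O.N. system $\phi_1,\dots,\phi_N$ on a measure space with finitely many points such that*

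$$\|M_{1,N}(\phi)\|\ge\frac1{10}\sum_{k\ge0}s_k(\mu)-1.$$

*Proof.* The functions $1_{\Delta_n}/a_n$ are O.N. and $U$ is a contraction. So the Gram matrix $G$ of $\psi_n=U(1_{\Delta_n}/a_n)$, $n\le N$, satisfies $G\le\mathrm{Id}$. Adjoin $N$ new points of mass 1 to $\operatorname{supp}\mu$. Let $\phi_n$ equal $\psi_n$ on $\operatorname{supp}\mu$, and let its values at the new points be the $n$-th column of $(\mathrm{Id}-G)^{1/2}$. The Gram matrix of $(\phi_n)$ is then $G+(\mathrm{Id}-G)=\mathrm{Id}$.

On $\operatorname{supp}\mu$ we have $\sum_{m\le n}a_m\phi_m=U1_{(t_{n+1},1]}$ for $0\le n\le N$. Hence $M_{1,N}(\phi)(t)\ge(U1_{(t,1]})(t)$ for every $t\in\operatorname{supp}\mu$. Since $\|M_{1,N}(\phi)\|\ge\int M_{1,N}(\phi)\,d\mu$, the claim follows from (2). $\square$

## 3. Comparison of $Vh_B$ with the triadic sums

In this section $h=h_B$ and $v_i=\|V_0\dots V_ih\|$.

**3.1. Lemma.** *We have $v_i\le1+2W$ for every $i$.*

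*Proof.* By monotone convergence it suffices to prove the bound with $h\wedge2^K$ in place of $h$, for each $K>i$. Put

$$u_j=h\wedge2^K\quad(i<j\le K),\qquad u_j=V_ju_{j+1}\quad(0\le j\le i).$$

For $I\in\mathcal D_{2^j}$, $0\le j\le K$, let $x(I)=\|(u_j-2^j)^+1_I\|$.

If $I\cap B=\emptyset$, then $I$ lies in a single $\Delta_n$, so $h\le2^j$ on $I$. The operations $V_l$, $l\ge j$, then change nothing on $I$, and $x(I)=0$.

For any $I\in\mathcal D_{2^j}$ with $j<K$ we have

$$x(I)\le\|(u_{j+1}-2^j)^+1_I\|\le2^j\sqrt{|I|}+\Big(\sum_Jx(J)^2\Big)^{1/2},\tag3$$

where $J$ runs over the intervals of $\mathcal D_{2^{j+1}}$ that lie in $I$ and meet $B$. The first inequality is trivial for $j>i$, and for $j\le i$ it follows from $(V_ju-2^j)^+\le\|(u-2^j)^+\|_j$. The second follows from $(u-2^j)^+\le2^j+(u-2^{j+1})^+$.

We show by backward induction on $j$ that every $I\in\mathcal D_{2^j}$ meeting $B$ carries a measure $\mu_I\in\mathcal M$ with

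$$x(I)\le\sum_{l\ge j}2^ls_{2^l}(\mu_I).\tag4$$

For $j=K$ we have $x(I)=0$, and any point mass in $I\cap B$ will do. For $j<K$ choose $c_J\ge0$ with

$$\sum_Jc_J^2=1,\qquad\sum_Jc_Jx(J)=\Big(\sum_Jx(J)^2\Big)^{1/2},$$

and put $\mu_I=\sum_Jc_J^2\mu_J$. Then $s_{2^j}(\mu_I)=\sqrt{|I|}$, while $s_{2^l}(\mu_I)=\sum_Jc_Js_{2^l}(\mu_J)$ for $l>j$. So (4) follows from (3) and the inductive hypothesis.

Mixing the measures $\mu_I$, $I\in\mathcal D_1$, in the same way gives $\mu\in\mathcal M$ with

$$\|(u_0-1)^+\|=\Big(\sum_{I\in\mathcal D_1}x(I)^2\Big)^{1/2}\le\sum_{l\ge0}2^ls_{2^l}(\mu).$$

By (1), $\|u_0\|\le1+2W$. $\square$

**3.2. Lemma.** *We have $W\le4\liminf_iv_i+C$ with an absolute constant $C$.*

*Proof.* Fix $\mu\in\mathcal M$ and an index $i$ with $v_i<\infty$. Put $u_{i+1}=h$ and, for $0\le j\le i$,

$$u_j=V_ju_{j+1},\qquad g_j=\|(u_{j+1}-2^j)^+\|_j.$$

All $g_j$ are finite, because $v_i$ is. Backward induction gives

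$$u_j\ge h\wedge2^j+g_j,\qquad0\le j\le i.\tag5$$

We test (5) against the functions

$$\rho_j=\sum_{I\in\mathcal D_{2^j}}\sqrt{\mu(I)/|I|}\ 1_I,$$

which satisfy

$$\|\rho_j\|=1,\qquad\int\rho_j=s_{2^j}(\mu),\qquad\|\rho_j\|_{j-1}=\rho_{j-1}\quad(j\ge1).$$

The set $Z_j=\{\rho_j>0\}\cap\{h<\tfrac34\,2^j\}$ is small. Indeed, $\{h<\frac34\,2^j\}$ is a union of at most $3^{(3/4)2^j}$ intervals $\Delta_n$. An atom of $\mathcal F_j$ on which $\rho_j>0$ meets $B$, so if it meets $\Delta_n$ it contains $t_n$ or $t_{n+1}$. Thus each $\Delta_n$ meets at most two such atoms, and

$$|Z_j|\le2\cdot3^{(3/4)2^j}\cdot3^{-2^j}=2\cdot3^{-2^j/4}.$$

Let $1\le j\le i$. By (5), on $\{\rho_j>0\}$ we have

$$(u_j-2^{j-1})^+\ge g_j+2^{j-2}-2^j1_{Z_j}.$$

The conditional Schwarz inequality with respect to $\mathcal F_{j-1}$, together with $\int_{Z_j}\rho_j\le|Z_j|^{1/2}$, now yields

$$\int g_{j-1}\rho_{j-1}\ \ge\ \int(u_j-2^{j-1})^+\rho_j\ \ge\ \int g_j\rho_j+2^{j-2}s_{2^j}(\mu)-2^j|Z_j|^{1/2}.$$

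Add these inequalities and use $\int g_0\rho_0\le\|u_0\|=v_i$. The result is

$$\sum_{j=1}^i2^{j-2}s_{2^j}(\mu)\le v_i+C_0,\qquad C_0=\sum_{j\ge1}2^{j+1}3^{-2^j/8}<\infty.$$

This holds trivially when $v_i=\infty$ as well. Let $i\to\infty$. By (1) and $s_1(\mu)\le s_0(\mu)=1$, we get $\sum_{k\ge0}s_k(\mu)\le2+4(\liminf_iv_i+C_0)$. $\square$

**3.3. Corollary.** *If $W<\infty$, the sequence $(v_i)$ is bounded. If $W=\infty$, it tends to infinity. In particular, $Vh_B<\infty$ if and only if $W<\infty$.*

## 4. The construction of a divergent series for $Vh_B=\infty$

In this section $Vh_B=\infty$, so that $W=\infty$.

**4.1. Lemma.** *For every $p\ge1$ there are $q\ge p$ and real O.N. functions $\Phi_p,\dots,\Phi_q$ of mean zero on a finite probability space such that $M_{p,q}(\Phi)\ge1$ everywhere.*

*Proof.* By 2.3 there are $q\ge p$ and an O.N. system $\phi_1,\dots,\phi_q$ on a finite set with a measure $\nu$ such that

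$$\|M_{1,q}(\phi)\|\ge1+\sum_{m<p}a_m.$$

By the triangle inequality, $M=M_{p,q}(\phi)$ satisfies $\|M\|\ge1$. Note that $\phi_p,\dots,\phi_q$ all vanish where $M=0$. On $\{M>0\}\times\{-1,1\}$ put

$$P\{(\omega,\varepsilon)\}=\frac{M(\omega)^2\,\nu\{\omega\}}{2\|M\|^2},\qquad\Phi_n(\omega,\varepsilon)=\varepsilon\,\|M\|\,\frac{\phi_n(\omega)}{M(\omega)}.$$

Then $P$ is a probability, the $\Phi_n$ are O.N. with mean zero, and $M_{p,q}(\Phi)\equiv\|M\|$. $\square$

**4.2. The divergent series.** Apply 4.1 repeatedly to split $\mathbb N$ into consecutive blocks $[p_k,q_k]$, each with its own random vector $(\Phi_{p_k},\dots,\Phi_{q_k})$. These vectors take finitely many values, so successive subdivision of intervals realizes them as independent vectors on $[0,1]$.

Functions from different blocks are independent and have mean zero. Hence $(\Phi_n)_{n\ge1}$ is O.N. in $L_2[0,1]$. Almost everywhere $M_{p_k,q_k}(\Phi)\ge1$ for all $k$, so $\sum a_n\Phi_n$ diverges a.e. $\square$

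## 5. The proof of convergence of every series for $Vh_B<\infty$

**5.1. Lemma.** *Every O.N. system $\Phi_1,\dots,\Phi_N$, real or complex, on any measure space $(\Omega,\nu)$ satisfies $\|M_{1,N}(\Phi)\|\le\sqrt2\,W$.*

*Proof.* Interpolate the partial sums linearly:

$$X(t)=\sum_{n\le N}\frac{|\Delta_n\cap(t,1]|}{a_n}\,\Phi_n,\qquad0\le t\le1.$$

The paths of $X$ are continuous, $X(1)=0$, and $X(t_{n+1})=\sum_{m\le n}a_m\Phi_m$ for $n\le N$. For $s<t$,

$$\|X(s)-X(t)\|^2=\sum_{n\le N}\frac{|\Delta_n\cap(s,t]|^2}{|\Delta_n|}\le t-s.$$

For $I\in\mathcal D_k$, $k\ge1$, let $Y_I=X(b)-X(b')$, where $b$ is the right endpoint of $I$ and $b'$ is that of the interval of $\mathcal D_{k-1}$ containing $I$. Then $\|Y_I\|^2\le2|I|$. By telescoping and continuity,

$$X(t)=\sum_{k\ge1}\sum_{I\in\mathcal D_k}Y_I1_I(t),\qquad0<t\le1.$$

Put $M=M_{1,N}(\Phi)$, so that $0<\|M\|<\infty$. Choose a measurable $\tau:\Omega\to\{t_2,\dots,t_{N+1}\}$ with $M=|X(\tau)|$, and define $\mu\in\mathcal M$ by

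$$\mu(E)=\|M\|^{-2}\int_{\{\tau\in E\}}M^2\,d\nu.$$

By the Schwarz inequality,

$$\|M\|^2\le\sum_{k\ge1}\sum_{I\in\mathcal D_k}\int_{\{\tau\in I\}}M|Y_I|\,d\nu\le\|M\|\sum_{k\ge1}\sum_{I\in\mathcal D_k}\sqrt{2|I|\mu(I)}\le\sqrt2\,W\|M\|.\qquad\square$$

**5.2. Lemma.** *If $W<\infty$, then $(*)$ holds.*

*Proof.* Suppose that $\sum a_n\Phi_n$ diverges on a set of positive measure in $(\Omega,\nu)$. Then the function $D=\inf_p\sup_qM_{p,q}(\Phi)$ is positive on that set, so $\|D\|>\varepsilon$ for some $\varepsilon>0$. By monotone convergence, for each $p$ there is $q\ge p$ with $\|M_{p,q}(\Phi)\|>\varepsilon$. Split $\mathbb N$ into consecutive blocks $[p_k,q_k]$ with this property.

On a disjoint union of copies $\Omega_1,\Omega_2,\dots$ of $\Omega$, define $\Psi_n$ for $n\in[p_k,q_k]$ to be $\Phi_n$ on $\Omega_k$ and $0$ elsewhere. The system $(\Psi_n)$ is O.N., and $M_{1,q_K}(\Psi)=M_{p_k,q_k}(\Phi)$ on $\Omega_k$ for $k\le K$. By 5.1,

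$$K\varepsilon^2\le\|M_{1,q_K}(\Psi)\|^2\le2W^2\qquad\text{for every }K,$$

which is impossible. $\square$

**5.3. Proof of Theorem 1.2.** It suffices to show that $Vh_B<\infty$ implies $(*)$, and that $Vh_B=\infty$ yields an a.e. divergent series in $L_2[0,1]$. These two conclusions exclude each other, so both A and B follow. For positive coefficients the two implications are given by 3.3, 5.2 and 4.2.

Now let $(a_n)$ be arbitrary. If only finitely many $a_n$ are nonzero, then $(*)$ is trivial. In this case $h_B$ is bounded, so $V_jh_B=h_B$ for large $j$ and $Vh_B<\infty$.

Otherwise, delete the zero coefficients and replace the others by their moduli. This leaves $B$ unchanged. Convergence passes back to the original sequence, because orthonormality survives taking a subsystem and multiplying by unimodular constants. To pass divergence back, multiply the functions of 4.2 by $|a_n|/a_n$. For each index with $a_n=0$, include in the construction 4.2 one more independent symmetric sign and take it as $\Phi_n$. The resulting system is O.N. in $L_2[0,1]$, and its series diverges a.e. $\square$
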